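\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\def\p{\partial}
\def\ve{\varepsilon}
\def\ls{\lesssim}
\def\R{\mathbb R}
\def\D{\mathcal D}
\def\C{\mathcal C}
\def\U{\mathcal U}
\def\K{\mathcal K}
\def\LL{\mathbb L}
\def\rk{\operatorname{rk}}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\sect}[2]{\bigskip\centerline{\bf \S #1. #2}\medskip}
\newcommand{\stm}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Global smooth solutions of 3-D quasilinear wave equations\\ with arbitrarily slow polynomial decay of the data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}\medskip

We study the 3-D quasilinear wave equation $g^{ij}(u,\p u)\p_{ij}^2u=f^{ij}(u,\p u)\p_iu\p_ju$, in which the terms $\p u\,\p^2u$ and $\p u\,\p u$ satisfy the null condition and the terms $u\,\p^2u$ are arbitrary. When $f^{ij}=0$, Ding, Liu and Yin proved global existence for small compactly supported data. We determine exactly how much spatial decay is needed. For every $\gamma>0$, small data with $u(0,x)=O(|x|^{-\gamma})$ and $\p u(0,x)=O(|x|^{-1-\gamma})$, and with the corresponding bounds on finitely many derivatives, generate global solutions. Such data may have infinite energy. Conversely, for one equation of this class and for every decay rate slower than all powers, there are arbitrarily small data whose solutions blow up in finite time.

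\sect{1}{Introduction and main results}

Consider the Cauchy problem in $[0,\infty)\times\R^3$
\[
g^{ij}(u,\p u)\p^2_{ij}u=f^{ij}(u,\p u)\p_iu\p_ju,\qquad (u,\p_tu)(0,x)=(u_0(x),u_1(x)).\tag{1.1}
\]
Here $x_0=t$, $\p=(\p_0,\dots,\p_3)$, repeated Latin indices are summed from $0$ to $3$, the functions $g^{ij}=g^{ji}$ and $f^{ij}$ are smooth near the origin, and
\[
g^{ij}(u,\p u)=m^{ij}+d^{ij}u+e^{ij}_l\p_lu+O(|u|^2+|\p u|^2),\qquad m^{ij}\p^2_{ij}=\Box=-\p_t^2+\Delta.\tag{1.2}
\]
We assume the null condition
\[
e^{ij}_l\omega_i\omega_j\omega_l\equiv0,\qquad f^{ij}(0,0)\omega_i\omega_j\equiv0\qquad\text{for }\omega_0=-1,\ \omega\in\mathbb S^2,\tag{1.3}
\]
and we impose nothing on the constants $d^{ij}$.

For small data in $C_0^\infty$ and $f^{ij}=0$, the situation is as follows. If $g^{ij}$ depends only on $\p u$, global existence under (1.3) is due to Christodoulou \cite{Ch} and Klainerman \cite{Kl}. If $g^{ij}$ depends only on $u$, it is due to Lindblad \cite{L1,L2} and Alinhac \cite{A2}. These equations are the basic scalar examples of the weak null condition \cite{LR1}, and their asymptotics are described in \cite{DP,LOY}. If both dependences are present, Ding, Liu and Yin \cite{DLY} proved global existence under (1.3), while Ding, Witt and Yin \cite{DWY} proved blowup when (1.3) fails. Keir \cite{Ke} later treated a large class of weak null systems, for data with small degenerate weighted energy.

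Weakly decaying data have been studied recently for cubic equations \cite{GLY}, for Chaplygin gases \cite{GY}, and for equations with the classical null condition \cite{ZZ}. For the Einstein vacuum equations, Bieri \cite{Bi} reached the decay $|x|^{-1/2}$ of the metric, and Shen \cite{S1} reached $|x|^{-\gamma}$ for every $\gamma>0$. A later proof by Luk, Oh and Warnick is discussed in \cite{S2}, where Shen obtains a scale invariant borderline result. These works rely on the geometric structure of the Einstein equations, which (1.1) does not have. We know of no earlier result that allows both general terms $u\,\p^2u$ in (1.1) and arbitrarily slow polynomial decay.

Given a positive nonincreasing function $\varrho$ on $[0,\infty)$, we consider smooth data with
\[
\sum_{k\le N_0}\w x^{k}\big(|\nabla^ku_0(x)|+\w x|\nabla^ku_1(x)|\big)\le\ve\varrho(|x|),\qquad \w x=(1+|x|^2)^{1/2}.\tag{1.4}
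\]
Our main results are the following.

\stm{Theorem 1.1}{Assume (1.2)--(1.3), and let $0<\gamma\le\frac12$. There are an integer $N_0=N_0(\gamma)$ and constants $\ve_0,C>0$ with the following property. If (1.4) holds with $\varrho(r)=\w r^{-\gamma}$ and $\ve\le\ve_0$, then (1.1) has a global $C^\infty$ solution, and
\[
|u|\le C\ve(1+t+|x|)^{-\gamma},\qquad|\p u|\le C\ve(1+t+|x|)^{-1}.\tag{1.5}
\]}

\stm{Theorem 1.2}{Suppose that $\limsup_{r\to\infty}r^\gamma\varrho(r)=\infty$ for every $\gamma>0$. Then for every $N_0$ and every $\ve>0$ there are radial data in $C_0^\infty(\R^3)$ that satisfy (1.4) and for which the smooth solution of
\[
(1+\p_tu)\p_t^2u=(1+u+\p_tu)\Delta u\tag{1.6}
\]
has finite lifespan.}

For (1.6) we have $e^{ij}_0=m^{ij}$ and $e^{ij}_l=0$ for $l\ge1$. Thus (1.6) satisfies (1.3) and belongs to the class of \cite{DLY}. Since (1.4) becomes more restrictive as $\gamma$ increases, the two theorems give a complete characterization.

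\stm{Corollary 1.3}{The following are equivalent.

(a) For each equation (1.1) satisfying (1.2)--(1.3), there are $N_0$ and $\ve>0$ such that all data obeying (1.4) generate global smooth solutions.

(b) $\varrho(r)=O(r^{-\gamma})$ as $r\to\infty$ for some $\gamma>0$.}

\stm{Remark 1.1}{Theorem 1.1 contains the global existence theorems of \cite{DLY} and \cite{L2}. It allows $\p u(0,\cdot)\notin L^2$. By Theorem 1.2, the endpoint $\gamma=0$ fails, and so does every rate $(\ln r)^{-s}$. This contrasts with the Einstein equations \cite{S2}.}

\stm{Remark 1.2}{Our proof gives $N_0=O(\gamma^{-2})$, and we do not expect this to be optimal. Corollary 1.3 concerns the whole class (1.2)--(1.3). It does not decide the case $\gamma=0$ for particular equations such as $g^{ij}(u)\p^2_{ij}u=0$.}

We now comment on the proof of Theorem 1.1. In \cite{L2,DLY} one has $|u|\le C\ve t^{-1}\w{r-t}$, so each Klainerman field costs only a factor $t^{C\ve}$. Here $u$ has size $\ve t^{-\gamma}$ on the light cone. The true cones drift from the flat ones by $\ve t^{1-\gamma}$, and that argument breaks down. We straighten one hypersurface $r=t+\psi(t,\omega)$, as is done for shock fronts \cite{Ma}, and choose it in a particular way.
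\begin{itemize}
\item The function $\psi$ solves a smoothed eikonal equation with a time delay. As in Nash--Moser schemes, the smoothing trades a loss of derivatives for a small power of $t$.
\item The hypersurface moves slightly faster than light. It therefore crosses into a region where the weight in our energy is large, and the top order trace of the solution on it gains a small negative power of $t$. This gain controls the top order derivatives of $\psi$.
\end{itemize}
The resulting energy estimate loses a fixed power of $t$. We recover the decay by iterating a pointwise estimate which loses derivatives, in the spirit of the descent scheme in \cite{Ch2}.

Several tools come from earlier work. The approximate eikonal function, the weight built from it, the associated Hardy inequality and the ordering of the commuted equations are adapted from \cite{A2,L2}. The exterior weight comes from \cite{LR2}. The null forms are handled by the ghost weight of \cite{A1}, as in \cite{DLY}.

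In \S2 we construct the coordinates and state the bootstrap assumptions. The decay estimates are proved in \S3, the weighted energy inequality in \S4, and the higher order energy bounds in \S5. Theorems 1.1 and 1.2 are proved in \S6 and \S7.

We use the following notation. Let $r=|x|$, $\omega=x/r$, $q=r-t$ and $L=\p_t+\p_r$. The letter $Z$ denotes a translation $\p_i$ or one of the {\it homogeneous} fields
\[
S=t\p_t+r\p_r,\qquad L_\alpha=t\p_\alpha+x_\alpha\p_t,\qquad \Omega=x_\alpha\p_{\alpha'}-x_{\alpha'}\p_\alpha\qquad(1\le\alpha,\alpha'\le3).
\]
For a word $I$ in these fields, $|I|$ is its length and $\#I$ is the number of its homogeneous letters. Its {\it rank} is $\rk I=\frac12|I|(|I|+1)+\#I$, so the rank orders words first by $|I|$ and then by $\#I$. We write $|Z^{\le k}\phi|=\sum_{|I|\le k}|Z^I\phi|$. For functions of $(t,\omega)$, the letter $\Gamma$ denotes $t\p_t$ or a rotation $\Omega$.

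\sect{2}{Preliminaries}

In \S2--\S6 the initial time is moved to $t=1$. We fix
\[
\begin{gathered}
\delta=\gamma/100,\qquad\eta=\gamma/2,\qquad\nu=9\gamma/10,\qquad M=\lceil2/\delta\rceil,\qquad\ell=\lceil5/\delta\rceil,\\
n=(\ell+4)(M+1),\qquad N=n+\ell(M+1)+3,\qquad N_0=N+5.
\end{gathered}\tag{2.1}
\]
Note that $N/2+4\le n-M$. Three more parameters are chosen in this order: a small $\sigma>0$, a large $A\ge1$, and $\ve$. We put $\ve_1=A\ve$, and take $\ve$ so small that $\ve_1$ is small in terms of $\sigma$ and $\ve_1^2\le\ve$.

The letter $B\ge1$ denotes a constant that depends only on $\gamma$ and may change from line to line. Finitely many such constants occur, and $\sigma$ is chosen so that $B\sigma\le\delta/2$ for all of them. The constants in $\ls$ and $O(\cdot)$ may depend on the equation, $\gamma$ and $\sigma$. They do not depend on $A$, $\ve$ or the time interval.

We use the standard local theory \cite[\S6.4]{Ho}. Small $C_0^\infty$ data give a unique local smooth solution with finite propagation speed. It can be continued as long as $(u,\p u)$ stays small and $\p^2u$ stays bounded. If the data are small in $H^{N_0}\times H^{N_0-1}$, the solution exists for a unit time, and its norm there is bounded by a constant times that of the data.

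It suffices to prove Theorem 1.1 for compactly supported data, with constants independent of the support. Indeed, cutting off general data at $|x|\sim R$ changes $\ve$ by a fixed factor, and by finite propagation speed the resulting solutions agree on any given compact set once $R$ is large.

\stm{Lemma 2.1}{At all points of $\{r\ge2t\}\cup\{1\le t\le2\}$ where $u$ is defined, $|\p^ku|\ls\ve\w x^{-\gamma-k}$ for $k\le N+2$.}

\pf Let $(t_0,y)$ be such a point and $R=\max(|y|,2)$, so that $t_0-1\le R/2$. The function $u(1+Rt,y+Rx)$ solves an equation of the form (1.1) whose coefficients are smooth uniformly in $R$. Its data on $|x|\le7/8$ are $O(\ve R^{-\gamma})$ in $C^{N_0}$. Cut them off outside $|x|\le3/4$, and apply the local estimate, finite propagation speed and the Sobolev embedding.\done

\stm{Lemma 2.2}{Let $0<s<1$ and $b\ge0$. Suppose that $|\phi|+\w x|\p\phi|\le K_0\w x^{-\gamma}$ at $t=1$, and that $|\Box\phi|\le K_1t^b(t+r)^{-2}\w q^{-s}$ on $[1,T]\times\R^3$. Then
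$|\phi|\ls K_0(t+r)^{-\gamma}+K_1t^b(t+r)^{-s}$.}

\pf For $0<s'<2$, the mean of $\w\cdot^{-s'}$ over the sphere of center $x$ and radius $\tau$ is $O(\w{r+\tau}^{-s'})$. Hence Kirchhoff's formula gives the bound for the free part. By positivity of the fundamental solution and the formula for radial solutions, the Duhamel part is at most
\[
\frac{K_1t^b}{2r}\int_0^t\int_{|r-t+\tau|}^{r+t-\tau}\frac{\lambda\,d\lambda\,d\tau}{(\lambda+\tau)^2\w{\lambda-\tau}^{s}}
\ls\frac{K_1t^b}{r}\int_{|t-r|}^{t+r}y^{-s}dy\ls K_1t^b(t+r)^{-s},
\]
where $y=\lambda+\tau$.\done

From now on we work in
\[
\D=\{1\le t\le T,\ r\le3t\},\qquad H=\D\cap\{|q|\le t/2\}.
\]
The letter $c$ stands for a smooth function of $x/t$. All $Z$-derivatives of such a function are bounded in $\D$. Fix $\chi\in C_0^\infty(\frac12,\frac32)$ with $0\le\chi\le1$ and $\chi=1$ on $[\frac34,\frac54]$, write $\chi=\chi(r/t)$, and put
\[
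\theta_i=\chi\p_iq,\qquad\bar\p_i=\p_i+\theta_i\p_t.
\]
The identities $(t^2-r^2)\p_t=tS-\sum x_\alpha L_\alpha$ and $t\p_\alpha=L_\alpha-x_\alpha\p_t$ give
\[
\bar\p_i=t^{-1}\sum cZ,\qquad\w q|\p\phi|\ls\sum_Z|Z\phi|.\tag{2.2}
\]

{\bf The change of variables.} Fix $\tilde\chi\in C_0^\infty(\frac14,\frac74)$ equal to $1$ near $[\frac12,\frac32]$. For a function $\psi(t,\omega)$ to be chosen, set
\[
X(t,x)=(t,x)+\Psi,\qquad\Psi=\big(0,\tilde\chi(r/t)\psi(t,\omega)\omega\big),\qquad v=u\circ X,\tag{2.3}
\]
and
\[
p=(\psi/t,\ \psi_t,\ \Omega\psi/t),\qquad\U=(v,\p v,\p\Psi).
\]
The entries of $\p\Psi$ are linear combinations of those of $p$, with coefficients $c$ supported away from $x=0$. Hence
\[
|Z^{\le k}\p\Psi|\ls|\Gamma^{\le k}p|,\qquad|Z^{\le k}\p^2\Psi|\ls t^{-1}|\Gamma^{\le k+1}p|.\tag{2.4}
\]
When $p$ is small, $X$ is a diffeomorphism of each time slice. Also $v=u$ for $r\ge2t$.

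Let $\mathcal J=(\p X)^{-1}$. The principal part of the equation for $v$ is $G^{ij}\p^2_{ij}v$, where
\[
\begin{gathered}
G^{ij}=g^{ab}(v,\mathcal J\p v)\mathcal J_a^i\mathcal J_b^j=m^{ij}+h^{ij}+e^{ij}_l\p_lv+R^{ij},\\
h^{ij}=g^{ab}(v,0)\mathcal J_a^i\mathcal J^j_b-m^{ij}.
\end{gathered}\tag{2.5}
\]
Writing $\Phi$ for any smooth function of $(x/t,\U)$, we have $h=\sum\Phi\,\U$ and $R=\sum\Phi\,\U\,\p v$.

The important component of $h$ is $\beta=h^{ij}\theta_i\theta_j$. In $H$ the covector $\mathcal J^i_a\p_iq$ equals $\big(-1-\psi_t,\ \omega-\nabla_\omega\psi/(r+\psi)\big)$. Therefore
\[
\beta=\chi^2\big(d^{ij}\omega_i\omega_j\,v-2\psi_t+Q(x/t,v,p)\big),\tag{2.6}
\]
where $Q$ is smooth and vanishes to second order at $(v,p)=0$. A subscript $*$ denotes restriction to $q=0$. For example, $v_*(t,\omega)=u(t,(t+\psi)\omega)$. We put
\[
\Theta=\psi_t+\tfrac12\beta_*=\tfrac12d^{ij}\omega_i\omega_j\,v_*+\tfrac12Q(\omega,v_*,p).
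\]

{\bf The choice of $\psi$.} Choose $\mathsf k\in C_0^\infty(\{\frac18<z_0<\frac14,\ |z'|<\frac14\})$ on $\R^{1+3}$ with integral $1$ and with vanishing moments of orders $1,\dots,M$. This is possible because monomials are linearly independent on any open set. Let $\zeta(t)$ be smooth, with $\zeta=0$ for $t\le2$ and $\zeta=1$ for $t\ge3$. Extend a function $\phi(t,\omega)$ homogeneously of degree $0$ in $\omega$, and define
\[
\mathcal S\phi(t,\omega)=\zeta(t)\int\mathsf k(z)\,\phi(t-t^{1-\delta}z_0,\ \omega-t^{-\delta}z')\,dz.
\]
Only times in $[3t/4,\,t-1/8]$ enter this integral. With $\|\cdot\|_{\mathbb S^2}$ denoting either the $L^2$ or the $L^\infty$ norm, let
\[
[\phi]_{k,b}=\sup_{1\le t\le T}t^{-b}\,\big\||\Gamma^{\le k}\phi(t)|\big\|_{\mathbb S^2}.
\]

\stm{Lemma 2.3}{For $j=0,1,2$ and bounded $k,b$,
\[
[\mathcal S\phi]_{k+j,\,b+j\delta}\ls[\phi]_{k,b},\qquad[\phi-\mathcal S\phi]_{k,\,b-2}\ls[\phi]_{k+M,\,b}.\tag{2.7}
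\]}

\pf By the chain rule, $\Gamma^J\mathcal S\phi$ is a sum of integrals of the same form of $\Gamma^{J'}\phi$ with $|J'|\le|J|$. Their kernels depend on $(t,\omega,z)$, have the same support in $z$, and have bounded $\Gamma$- and $z$-derivatives. A field $\Gamma$ acting on $\phi$ under the integral is $t^\delta$ times a bounded combination of $z$-derivatives. So we may move $j$ fields onto the kernel at the cost $t^{j\delta}$. For $|y|\le\frac14$, the maps $\omega\mapsto(\omega-y)/|\omega-y|$ are diffeomorphisms of $\mathbb S^2$ with Jacobians bounded above and below. Minkowski's inequality now gives the first bound.

For the second, we may assume $t\ge3$. Expand the integrand by Taylor's formula to order $M$ at $z=0$. The moment conditions show that $\phi-\mathcal S\phi$ is $t^{-M\delta}$ times an average of the same kind of $\Gamma^{\le M}\phi$. Differentiate as before and use $M\delta\ge2$.\done

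We define $\psi$ by
\[
\psi_t=\mathcal S\Theta+\ve_1\zeta(t)t^{\sigma-1},\qquad\psi(1,\cdot)=0.\tag{2.8}
\]
Because of the delay in $\mathcal S$, this is an explicit recursion: $u$ and $\psi$ on $[1,T]$ determine a smooth $\psi$ on $[1,T+\frac18]$. For $t\le2$ we have $\psi=0$ and $v=u$. By the definition of $\Theta$,
\[
\beta_*=-2\ve_1\zeta t^{\sigma-1}+2(\Theta-\mathcal S\Theta).\tag{2.9}
\]

Until the end of \S5 we assume that $u$ is smooth on $[1,T]\times\R^3$, and that in $\D$
\[
|Z^{\le n}v|\le\ve_1t^{-\gamma},\qquad|\p Z^{\le n}v|\le\ve_1t^{-1+\delta},\qquad|\Gamma^{\le n}p|\le\ve_1^{1/2}t^{-\gamma+\delta}.\tag{2.10}
\]
When at most $N+1$ fields are distributed over a product, all factors but one receive at most $N/2+1$ of them. Those factors are controlled by (2.10). We use this fact without further comment.

\stm{Lemma 2.4}{For $k\le N$ and $-\frac12\le b\le5$, in both the $L^2$ and the $L^\infty$ norm,
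\[
[\Theta]_{k,b}+[\psi_t]_{k,b}+[p]_{k,b+\delta}+[p]_{k+1,b+2\delta}\ls[v_*]_{k,b}+\ve_1.\tag{2.11}
\]
In particular, $|\Gamma^{\le n}p|\ls\ve_1t^{-\gamma+\delta}$.}

\pf Integration in $t$ gives $[p]_{k',b'}\ls[\psi_t]_{k'+1,b'}$ for $b'\ge-\frac12$. So by (2.7) and (2.8), the left side of (2.11) is $\ls[\Theta]_{k,b}+\ve_1$. By (2.10),
\[
|\Gamma^{\le k}Q(\omega,v_*,p)|\ls\ve_1^{1/2}t^{-\gamma+\delta}|\Gamma^{\le k}(v_*,p)|.
\]
Thus $[\Theta]_{k,b}\ls[v_*]_{k,b}+\ve_1^{1/2}[p]_{k,b+\delta}$, and the last term is absorbed. The final assertion is the case $k=n$, $b=-\gamma$, since on the cone $t\p_t$ acts as $S$.\done

{\bf The equation for $v$.} Let $\C$ denote any finite sum of terms
\[
t^{-1}\Phi\,\U,\qquad\Phi\,\U\,\p v,\qquad\Phi\,\p^2\Psi,\qquad c\,\bar\p v.\tag{2.12}
\]

\stm{Lemma 2.5}{In $\D$ we have
\[
G^{ij}\p^2_{ij}=\Box+\beta\p_t^2+\sum\C Z\p,\qquad G^{ij}\p_{ij}^2v=\sum\C\,\p v,\qquad\p\beta=\sum c\,\p v+\C.\tag{2.13}
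\]
Consequently $\mathcal R:=\Box v+\beta\p_t^2v$ is a sum of terms $\C\,\p Z^Kv$ with $|K|\le1$.}

\pf For any coefficients $a^{ij}$,
\[
a^{ij}\p^2_{ij}=a^{ij}\theta_i\theta_j\p_t^2+a^{ij}(\bar\p_i\p_j-\theta_i\bar\p_j\p_t).
\]
Apply this to $h^{ij}$ and to $e^{ij}_l\p_lv$, and use (2.2). By (1.3), $e^{ij}_l\theta_i\theta_j\p_lv=e^{ij}_l\theta_i\theta_j\bar\p_lv$. The operator $R^{ij}\p^2_{ij}$ already has the required form. This proves the first identity.

By the chain rule, $G^{ij}\p_{ij}^2v$ equals $f^{ij}(0,0)\p_iv\p_jv$ plus terms $\Phi\,\U\,\p v\,\p v$ and $\Phi\,\p^2\Psi\,\p v$. By (1.3), the first of these is $\sum c\,\bar\p v\,\p v$. The last identity follows by differentiating $\beta=h^{ij}(v,\p\Psi)\theta_i\theta_j$.\done

For $n\le k\le N$ and $0\le a\le5$, we say that $P(k,a)$ holds if, in $\D$,
\[
|Z^{\le k}v|\ls\ve_1t^{a-\gamma},\qquad|\p Z^{\le k}v|\ls\ve_1t^{a-1+\delta}.\tag{2.14}
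\]
Thus (2.10) implies $P(n,0)$. By (2.2), (2.4), (2.7), (2.9) and (2.11), $P(k,a)$ implies
\[
\begin{gathered}
|Z^{\le k-2}(\U,\beta)|\ls\ve_1t^{a-\gamma+\delta},\qquad|Z^{\le k-2}\C|\ls\ve_1t^{a-1-\gamma+2\delta},\\
|Z^{\le k-2}\mathcal R|\ls\ve_1^2t^{a-2-\gamma+3\delta},\qquad|\Gamma^{\le k-M}(\beta_*+2\ve_1t^{\sigma-1})|\ls\ve_1t^{a-2}.
\end{gathered}\tag{2.15}
\]

Next we commute the equation. Recall that $\Box Z=(Z+c_Z)\Box$, with $c_S=2$ and $c_Z=0$ otherwise. The fields $Z$ span a Lie algebra, and $[Z,\p]$ is a translation, which vanishes if $Z$ is a translation. Put
\[
\K_I=\sum|Z^J\beta||\p^2Z^Kv|.
\]
Here $J,K$ run over disjoint subwords of $I$ such that $K\ne I$ and all letters belonging to neither subword are homogeneous. Leibniz' rule and (2.13) give
\begin{align*}
|(\Box+\beta\p_t^2)Z^Iv|&\ls\K_I+|Z^{\le|I|}\mathcal R|,\tag{2.16}\\
|G^{ij}\p_{ij}^2Z^Iv|&\ls\K_I+\sum|Z^J\C||\p Z^Kv|.\tag{2.17}
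\end{align*}
In (2.17), $J$ is a subword of $I$, $|K|\le|I|$ and $|J|+|K|\le|I|+1$. Each term of $\K_I$ is of one of three types:
\[
\text{(i) }J=I;\qquad\text{(ii) }J\ne I,\ |K|=|I|-1;\qquad\text{(iii) }|J|\le|I|-1,\ |K|\le|I|-2.
\]

\sect{3}{Decay estimates of the solution}

Let $\LL=L+\frac12\beta\p_r$ and $U[\phi]=\frac12(\p_r-\p_t)(r\phi)$. A direct computation gives
\[
2\LL U[\phi]=r(\Box+\beta\p_t^2)\phi-r^{-1}\Delta_\omega\phi-\beta(\p_t-\tfrac12\p_r)(\phi+rL\phi).\tag{3.1}
\]
In $H$, the factor multiplying $\beta$ in the last term is a sum of terms $c\,\p Z^K\phi$ with $|K|\le1$. Also, in $H$,
\[
t|\p\phi|\ls|U[\phi]|+|Z^{\le1}\phi|,\qquad t|\p^2\phi|\ls|\p_rU[\phi]|+|\p Z^{\le1}\phi|.\tag{3.2}
\]

Following \cite{L2}, define $\rho$ by $\LL\rho=0$ in $H$, with $\rho=q$ at $t=1$ and outside $H$. Since $\beta$ is small and vanishes near $|q|=t/2$, the integral curve of $\LL$ with label $\rho$ enters $H$ at the time $t_\rho=\max(1,2|\rho|)$ and then stays in $H$. At the entry point, $\rho_r=1$, $|U[\phi]|\ls|Z^{\le1}\phi|$ and $t|\p_rU[\phi]|\ls|Z^{\le2}\phi|$. We have
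\[
\LL\ln\rho_r=-\tfrac12\p_r\beta,\qquad[\LL,\rho_r^{-1}\p_r]=0.
\]
Finally, set $\Xi=\rho_r\w\rho^{-1-\eta}$.

\stm{Lemma 3.1}{In $\D$,
\begin{gather*}
|\p v|+|\p\beta|\ls\ve_1t^{-1},\qquad t^{-\sigma^2}\le\rho_r\le t^{\sigma^2},\tag{3.3}\\
\ve_1t^{\sigma/2}-1\le\rho_*\le t^{2\sigma},\qquad t^{-3\sigma}\ls\w\rho/\w q\ls t^{3\sigma},\tag{3.4}\\
|\p^2v|\ls\ve_1t^{-1}\Xi,\qquad|\p_r\ln\rho_r|\ls\ve_1\Xi\ln t.\tag{3.5}
\end{gather*}}

\pf Outside $H$ we have $\beta=0$ and $\rho=q$, and the bounds follow from (2.2) and (2.10). In $H$, let $U=U[v]$. By (3.1) and (2.15) with $(k,a)=(n,0)$,
\[
|Z^{\le1}\LL U|\ls\ve_1t^{-1-\gamma+3\delta}.
\]
Integration along $\LL$ gives $|U|\ls\ve_1$. Hence $|\p v|\ls\ve_1/t$ by (3.2), and $|\p\beta|\ls\ve_1/t$ by (2.13). It follows that $|\ln\rho_r|\ls\ve_1\ln t$, which proves (3.3).

On the cone, (2.15) gives
\[
\p_t\rho_*=-\tfrac12\beta_*\rho_r=\big(\ve_1t^{\sigma-1}+O(\ve_1t^{-2})\big)\rho_r,\qquad\rho_*|_{t=1}=0.
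\]
Together with (3.3), this gives the bounds for $\rho_*$. The rest of (3.4) follows from $t^{-\sigma^2}|q|\le|\rho-\rho_*|\le t^{\sigma^2}|q|$. Since $\w q\ls t$ in $\D$, we obtain
\[
\Xi\ls t^{B\sigma}\w q^{-1-\eta},\qquad\w q^{-s}\ls t^{1+\eta-s+B\sigma}\,\Xi\quad(0\le s\le1+\eta).\tag{3.6}
\]

By (2.2) and (3.4),
\[
|\LL(\rho_r^{-1}\p_rU)|=\rho_r^{-1}|\p_r\LL U|\ls\ve_1t^{-1-\gamma+4\delta}\w\rho^{-1}.
\]
Integrating from $t_\rho$ gives $|\p_rU|\ls\ve_1\rho_r\w\rho^{-1-\gamma+4\delta}\ls\ve_1\Xi$. Moreover $|\p Z^{\le1}v|\ls\ve_1t^{-\gamma}\w q^{-1}\ls\ve_1\Xi$. So (3.2) gives the first part of (3.5).

By (2.13), (2.15) and (3.6), $|\p_r^2\beta|\ls|\p^2v|+t^{-1}|\p v|+|\p\C|\ls\ve_1t^{-1}\Xi$. The second part of (3.5) follows by integrating $\LL(\rho_r^{-1}\p_r\ln\rho_r)=-\frac12\rho_r^{-1}\p_r^2\beta$.\done

Let $D_I$ be the sum of $|\p Z^{I'}v|$ over all $I'$ with $\rk I'=\rk I$, and let $D_{<I}$ be the corresponding sum over $\rk I'<\rk I$.

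\stm{Proposition 3.2}{Assume $P(k,a)$, and put $a'=\max(a-\delta,0)$. Then, for $|I|\le k-M$,
\[
|\p Z^Iv|\ls\ve_1t^{a'-1+B\sigma}\w q^{-\nu},\qquad|Z^I\beta|\ls\ve_1t^{a'-1+B\sigma}\w q^{1-\nu}\qquad\text{in }\D.\tag{3.7}
\]
In particular, (3.7) holds with $a'=0$ for $|I|\le n-M$.}

\pf We treat the case $(k,a)=(n,0)$ first and the general case afterwards, each by induction on $\rk I$. We may therefore use (3.7) for all words of lower rank, and with $a'=0$ for those of length at most $n-M$. Write $\Lambda=\ve_1t^{a'+B\sigma}\w q^{-\nu}$, and note that $\ve_1t^{a-\gamma+3\delta}\ls\Lambda$. Outside $H$, (3.7) follows from (2.2) and (2.14). So we work in $H$.

{\it Step 1: the function $Z^I\beta$.} By (2.13), (2.15) and the induction hypothesis,
\[
|\p Z^I\beta|\ls|\p Z^Iv|+\Lambda/t.
\]
On $q=0$ we have $|Z^I\beta|\ls\ve_1t^{a'-1+B\sigma}$. If all letters of $I$ are homogeneous, they are tangent to the cone, and this follows from the last bound in (2.15). Otherwise $Z^I$ is a combination of operators $\p Z^{I'}$ with $|I'|<|I|$, and it follows from the preceding display for $I'$. Integrating in $q$ at fixed $(t,\omega)$, we get
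\[
|Z^I\beta|\ls\Big|\int_0^q|\p Z^Iv|\,dq'\Big|+\w q\Lambda/t.\tag{3.8}
\]
So the second bound in (3.7) follows from the first.

{\it Step 2: the commutator.} Put $\mu=\w\rho^{-\nu}+t^{2\sigma}\w\rho^{-1-\eta}$, and let $Y(t)$ be the supremum, over the time $t$ slice of $H$, of
\[
(\rho_r\mu)^{-1}\sum_{\rk I'=\rk I}|U[Z^{I'}v]|.
\]
By (3.2), $tD_I\ls Y\rho_r\mu+\Lambda$. We claim that
\[
t^2\K_I\ls\ve_1Y\rho_r\mu+\Lambda.\tag{3.9}
\]

For type (i), note that (3.4) gives $|\int_{\rho_*}^\rho\mu\,d\rho'|\ls\w\rho^{1-\nu}+t^{2\sigma}$, and that $\Xi(\w\rho^{1-\nu}+t^{2\sigma})\le\rho_r\mu$. The required bound then follows from (3.8), (3.5) and (3.6).

For type (ii), consider the letter of $I$ that is missing from $K$. If it is a translation, then it equals $J$, and by (3.3) the term is $\ls\ve_1t^{-1}D_I$. If it is homogeneous, then $|J|\le1$ and $\#K<\#I$. In that case $|\p^2Z^Kv|\ls D_{<I}$ and $\w q|\p^2Z^Kv|\ls D_I+D_{<I}$. By the induction hypothesis and Young's inequality,
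\[
|Z^J\beta|\ls\ve_1t^{-1+B\sigma}\w q^{1-\nu}\ls\ve_1t^{-1}\big(\w q+t^{B\sigma/\nu}\big).
\]
In both cases,
\[
\text{each term of type (ii) is }\ls\ve_1t^{-1}\big(D_I+t^{B\sigma}D_{<I}\big),\tag{3.10}
\]
which is consistent with (3.9).

For type (iii), use $|\p^2Z^Kv|\ls\w q^{-1}|\p Z^{\le|K|+1}v|$. The induction hypothesis applies to both factors, and to one of them with $a'=0$. So the term is $\ls\ve_1^2t^{a'-2+B\sigma}\w q^{-2\nu}$. This proves (3.9).

{\it Step 3: integration along $\LL$.} Apply (3.1) to $\phi=Z^Iv$ and use (2.16). By (2.14) and (2.15), all terms other than $r\K_I$ are $O(\Lambda/t)$. With (3.3), (3.4) and (3.9), this gives
\[
\big|\LL\big(\rho_r^{-1}U[Z^Iv]\big)\big|\ls t^{-1}\ve_1\big(Y+t^{a'+B\sigma}\big)\mu.
\]
At the entry point, $|U[Z^Iv]|\ls\ve_1t_\rho^{a-\gamma}\ls\ve_1t^{a'}\mu$. Since $\mu$ is nondecreasing along $\LL$, we conclude that
\[
Y(t)\ls\ve_1t^{a'+B\sigma}+\ve_1\int_1^tY(\tau)\frac{d\tau}\tau.
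\]
Gronwall's inequality gives $Y\ls\ve_1t^{a'+B\sigma}$. As $\rho_r\mu\ls t^{B\sigma}\w q^{-\nu}$, we obtain (3.7).\done

\stm{Proposition 3.3}{Assume $P(k,a)$, and put $a'=\max(a-\delta,0)$. Then in $\D$
\[
|Z^{\le k-M-1}v|\ls\ve t^{a'-\gamma},\qquad|\p Z^{\le k-M-1}v|\ls\ve_1t^{a'-1+\delta/2}.\tag{3.11}
\]}

\pf The second bound is contained in (3.7). Let $|I|\le k-M-1$. By (2.16), $|\Box Z^Iv|$ is bounded by a sum of terms $|Z^J\beta||\p^2Z^Kv|$ and $|Z^J\C||\p Z^Kv|$. In each of them, one factor has low order. So (3.7), (2.2) and (2.15) give
\[
|\Box Z^Iv|\ls\ve_1^2t^{a'-2+B\sigma}\w q^{-2\nu}+\ve_1^2t^{a-2-\gamma+2\delta+B\sigma}\w q^{-\nu}\ls\ve_1^2t^{a'-2+B\sigma}\w q^{-2\nu}
\]
in $\D$. For $r\ge3t$, Lemma 2.1 and (1.1) give $|\Box Z^Iv|\ls\ve^2r^{-2-2\gamma}$. Lemma 2.1 also bounds the data of $Z^Iv$. Lemma 2.2 with $s=2\nu<1$ now yields
\[
|Z^Iv|\ls\ve t^{-\gamma}+\ve_1^2t^{a'+B\sigma-2\nu}\ls\ve t^{a'-\gamma}.
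\]
\done

\sect{4}{Weighted energy estimates}

Let $V(\rho)=\int_{-\infty}^\rho\w s^{-1-\eta}ds$, and define
\[
w=w_0\varpi,\qquad w_0=(e\,t^{\sigma^2})^{V(\rho)},\qquad\varpi=(1+\max(\rho,0))^{1+\eta}.\tag{4.1}
\]
We write $\|\phi\|^2=\int_{r\le3t}|\phi(t,x)|^2w\,dx$. Regarding $w$ as a function of $(t,\rho)$, we have $1\le w_0\ls t^{B\sigma^2}$ and
\[
0\le\p_t\ln w\le t^{-1},\qquad\w\rho^{-1-\eta}\le\p_\rho\ln w\ls(1+\ln t)\w\rho^{-1}.\tag{4.2}
\]

\stm{Lemma 4.1}{If $\phi$ is smooth in $\D$ and $|\phi|\ls\ve$ on $r=3t$, then
\begin{gather*}
\|\Xi\phi\|\ls\|\p\phi\|+\ve t^2,\tag{4.3}\\
\|\phi_*\|_{L^2(\mathbb S^2)}\ls\ve_1^{-1/2}t^{-1-\eta\sigma/5}\|\p\phi\|+\ve.\tag{4.4}
\end{gather*}
If $\phi$ is a function of $(t,\omega)$ only, then
\[
\|\Xi\phi\|\ls t^{1+B\sigma^2}\|\phi\|_{L^2(\mathbb S^2)}.\tag{4.5}
\]}

\pf Let $y(\rho)=\int_{-\infty}^\rho\varpi(s)\w s^{-2-2\eta}ds$. This function is bounded, and $y\ls\varpi\w\rho^{-1-\eta}$. By (3.5), $w_0\rho_r$ is nondecreasing in $r$. Hence $\mathcal H=w_0\rho_rr^2y(\rho)$ satisfies
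\[
\p_r\mathcal H\ge w\,\Xi^2r^2,\qquad\mathcal H\ls w\,\Xi\,r^2,\qquad\mathcal H\ls t^{2+B\sigma^2}.
\]
The first and third of these give (4.5). Integration by parts gives
\[
\int_0^{3t}w\,\Xi^2\phi^2r^2dr\le(\mathcal H\phi^2)|_{r=3t}+2\int_0^{3t}\mathcal H|\phi\,\p_r\phi|\,dr,
\]
and (4.3) follows from the Cauchy--Schwarz inequality.

By (3.3) and (3.4),
\[
\int_t^{3t}\frac{dr}w\le t^{\sigma^2}\int_{\rho_*}^\infty\frac{d\rho}\varpi\ls t^{\sigma^2}(2+\rho_*)^{-\eta}\ls\ve_1^{-\eta}t^{\sigma^2-\eta\sigma/2}.
\]
To obtain (4.4), integrate $\p_r\phi$ from $r=t$ to $r=3t$ and apply the Cauchy--Schwarz inequality.\done

The factor $t^{-\eta\sigma/5}$ in (4.4) comes from the last term of (2.8). It will compensate for the factor $t^{B\sigma^2}$ in (4.5).

\stm{Proposition 4.2}{Let $W$ be smooth in $\D$, with $|\p W|\ls\ve/t$ on $\{t=1\}\cup\{r=3t\}$. Suppose that
\[
|G^{ij}\p_{ij}^2W|\ls F+\ve_1t^{-1+B\sigma}\w q^{-\nu}|\bar\p W|.
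\]
Then
\[
\|\p W(t)\|\ls\ve t^2+t\int_1^t\|F(\tau)\|\frac{d\tau}\tau.\tag{4.6}
\]}

\pf We first estimate $G(d\rho,d\rho)=G^{ij}\rho_i\rho_j$. Write $d\rho=\rho_r(dq+\vartheta)$. Here $\vartheta=0$ outside $H$, and in $H$ the form $\vartheta$ is the sum of $-\frac12\beta\,dt$ and the angular part of $d\rho/\rho_r$. Integrating $\LL\Omega\rho=-\frac12\rho_r\Omega\beta$ and using (3.7), we find
\[
|\vartheta|\ls\ve_1t^{-1+B\sigma}\w q^{1-\nu}.
\]
Since $2m(dq,\vartheta)=-\beta$,
\[
\rho_r^{-2}G(d\rho,d\rho)=G(dq,dq)-\beta+O(|G-m||\vartheta|+|\vartheta|^2).
\]
By (2.5) and (1.3), $G(dq,dq)-\beta=(1-\chi^2)(G-m)(dq,dq)+\C$. Also $1-\chi\ls\w q/t$ and $|G-m|\ls\ve_1t^{-\gamma+\delta}$. Therefore
\[
|G(d\rho,d\rho)|\ls\ve_1\rho_r^2t^{-1-\eta}\w q.\tag{4.7}
\]

Let $\xi=dW-(W_t/\rho_t)d\rho$, so that $\xi_0=0$. The bound for $\vartheta$ gives $|\bar\p W|\ls|\xi|+t^{-1+B\sigma}\w q|\p W|$. By (3.6) and the Cauchy--Schwarz inequality,
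\[
\begin{split}
t^{-1+B\sigma}\w q^{-\nu}|\bar\p W||\p W|&\ls\Xi|\xi|^2+t^{-2+B\sigma}\big(\w q^{1+\eta-2\nu}+\w q^{1-\nu}\big)|\p W|^2\\
&\ls\Xi|\xi|^2+t^{-1}|\p W|^2.
\end{split}\tag{4.8}
\]

Now consider the current
\[
P^i=G^{ij}W_jW_t-\tfrac12\delta^i_0G^{jl}W_jW_l.
\]
The energy density $-P^0$ is comparable to $|\p W|^2$, and
\begin{gather*}
\p_iP^i=W_tG^{ij}\p^2_{ij}W+(\p_iG^{ij})W_jW_t-\tfrac12(\p_tG^{ij})W_iW_j,\tag{4.9}\\
\rho_iP^i=-\tfrac12\rho_tG(\xi,\xi)+\frac{W_t^2}{2\rho_t}G(d\rho,d\rho).\tag{4.10}
\end{gather*}
By (2.15), (3.3) and (3.7), $|\p h|+|\p R|\ls\ve_1/t$. In the terms of (4.9) that come from $e^{ij}_l\p_lv$, replace each $\p_i$ by $\bar\p_i-\theta_i\p_t$. The terms containing no $\bar\p$ vanish by (1.3). The others are $O(|\bar\p\p v||\p W|^2+|\p^2v||\bar\p W||\p W|)$. So (2.2), (3.7) and (4.8) give
\[
|\p_iP^i|\ls F|\p W|+\ve_1\Xi|\xi|^2+\ve_1t^{-1}|\p W|^2.
\]
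On the other hand, $-\rho_t=(1+\frac12\beta)\rho_r$ and $G(\xi,\xi)\ge\frac12|\xi|^2$. By (4.2), (4.7) and (4.10),
\[
-P^i\p_iw\le w\Big(-t^{-1}P^0-\tfrac18\Xi|\xi|^2+C\ve_1t^{-1}|\p W|^2\Big).
\]

Let $E(t)=-\int_{r\le3t}wP^0dx$. We integrate $\p_i(wP^i)$ over $r\le3t$, which is allowed because $w$ is Lipschitz. The terms $\ve_1\Xi|\xi|^2$ are absorbed, and the flux through $r=3t$ is $O(\ve^2t^2)$. We arrive at
\[
E'\le2t^{-1}E+CE^{1/2}\|F\|+C\ve^2t^2,\qquad E(1)\ls\ve^2.
\]
Dividing by $t^2$ and integrating gives (4.6).\done

\sect{5}{Higher order energy estimates}

\stm{Proposition 5.1}{For $|I|\le N$ we have $\|\p Z^Iv\|\ls\ve_1t^3$. Consequently $P(N-2,5)$ holds.}

\pf In this proof, (3.7) is used only with $a'=0$ and for words of length at most $n-M$. Let $\lambda_I=2+B_1\sigma\rk I$, where $B_1$ depends only on $\gamma$ and exceeds the constants $B$ in Step 2 below. Those constants do not depend on $B_1$. By the choice of $\sigma$, $2\le\lambda_I\le2+\delta$ for $|I|\le N$. Put
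\[
\mathcal E=\ve_1+\max_{|I|\le N}\ \sup_{1\le t\le T}t^{-\lambda_I}\|\p Z^Iv(t)\|<\infty.
\]

{\it Step 1: the coefficients.} By (4.3) and Lemma 2.1,
\[
\|\Xi Z^Iv\|\ls\mathcal Et^{\lambda_I}\qquad(|I|\le N).\tag{5.1}
\]
For $k\le N$, let $\lambda^{(k)}$ be the value of $\lambda_I$ when $|I|=\#I=k$. It is the largest value among words of length at most $k$. By (4.4), in the $L^2$ norm,
\[
[v_*]_{k,b}\ls\ve_1^{-1/2}\mathcal E\qquad\text{for }b=\lambda^{(k)}-1-\eta\sigma/5.
\]
Since $B\sigma^2\le\eta\sigma/5$, Lemma 2.4 and (4.5) give
\[
\|\Xi\,\Gamma^{\le k}\psi_t\|\ls\ve_1^{-1/2}\mathcal Et^{\lambda^{(k)}},\qquad\|\Xi\,\Gamma^{\le N+1}p\|\ls\ve_1^{-1/2}\mathcal Et^{2+3\delta}.\tag{5.2}
\]
We claim that
\[
\|\Xi Z^J\beta\|\ls\ve_1^{-1/2}\mathcal Et^{\lambda_J}\qquad(|J|\le N).\tag{5.3}
\]
Consider the three terms in (2.6). The first is controlled by (5.1). For the second, $|Z^J(\chi^2\psi_t)|\ls|\Gamma^{\le|J|}\psi_t|$, and there is an extra factor $t^{-1}$ unless $\#J=|J|$. So it is controlled by (5.2). For the third,
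\[
|Z^J(\chi^2Q)|\ls t^{-\gamma+\delta}\big(|Z^{\le N}v|+|\Gamma^{\le N}p|\big),
\]
which contributes $\ve_1^{-1/2}\mathcal Et^{2+4\delta-\gamma}$. This proves (5.3).

{\it Step 2: the commutator $\K_I$.} By (3.5), the term of type (i) is $\ls\ve_1t^{-1}\Xi|Z^I\beta|$. The terms of type (ii) obey (3.10), whose proof used (3.7) only for words of length at most one.

Consider a term of type (iii). If $|J|\le N/2$, then by (3.7) and (2.2) it is $\ls\ve_1t^{-1+B\sigma}D_{<I}$. Otherwise $|K|\le N/2$, and
\[
|\p^2Z^Kv|\ls\ve_1t^{-1+B\sigma}\w q^{-1-\nu}\ls\ve_1t^{-1+B\sigma}\Xi.
\]
The term is then $\ls\ve_1t^{-1+B\sigma}\Xi|Z^J\beta|$, with $\rk J<\rk I$.

Thus every factor $t^{B\sigma}$ multiplies a quantity of lower rank. By (5.3) and the choice of $B_1$,
\[
\|\K_I\|\ls\ve_1^{1/2}\mathcal Et^{\lambda_I-1}.\tag{5.4}
\]

{\it Step 3: the terms $|Z^J\C||\p Z^Kv|$ in (2.17).} If $|J|\le N/2+1$, then by (2.15) the norm of such a term is $\ls\ve_1\mathcal Et^{1+3\delta-\gamma}$.

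Otherwise $|K|\le N/2$, and $|\p Z^Kv|\ls\ve_1t^{-1+B\sigma}\w q^{-\nu}$. From (2.12), (2.4) and (2.10),
\[
|Z^J\C|\ls|\bar\p Z^Iv|+t^{-\gamma+\delta}|\p Z^{\le N}v|+t^{-1+\delta}\big(|Z^{\le N}v|+|\Gamma^{\le N+1}p|\big).
\]
Here we used that, by (2.2), $Z^J(c\,\bar\p v)$ is $O(t^{-1}|Z^{\le N}v|)$, apart from the term $c\,\bar\p Z^Iv$ when $J=I$.

The first term on the right gives an error of the kind allowed in Proposition 4.2 for $W=Z^Iv$. The second gives a term of norm $\ls\ve_1\mathcal Et^{1+3\delta-\gamma}$. For the third, use (3.6) with $s=\nu$, together with (5.1) and (5.2). The resulting norm is
\[
\ls\ve_1^{1/2}\mathcal Et^{1+5\delta+\eta-\nu}\le\ve_1^{1/2}\mathcal Et.
\]

{\it Step 4: conclusion.} By (2.17), (5.4) and Step 3, Proposition 4.2 applies to $W=Z^Iv$ with $\|F\|\ls\ve_1^{1/2}\mathcal Et^{\lambda_I-1}$. Hence $\mathcal E\ls\ve_1+\ve_1^{1/2}\mathcal E$, and so $\mathcal E\ls\ve_1$.

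Since $w\ge1$, the Sobolev embedding on the balls $r\le3t$ gives $|\p Z^{\le N-2}v|\ls\ve_1t^3$. Integrating inward from $r=3t$, we get $|Z^{\le N-2}v|\ls\ve_1t^4$. These two bounds imply $P(N-2,5)$.\done

\sect{6}{The proof of Theorem 1.1}

By Lemma 2.1, (2.10) holds for $T=2$ if $A$ is large. Suppose that it holds for some $T\ge2$. Proposition 5.1 gives $P(N-2,5)$. Each application of Proposition 3.3 lowers $k$ by $M+1$ and replaces $a$ by $\max(a-\delta,0)$. By (2.1), after $\ell$ applications we reach $k=n+1$ and $a=0$. Thus
\[
|Z^{\le n+1}v|\le C\ve t^{-\gamma},\qquad|\p Z^{\le n}v|\le C\ve_1t^{-1+\delta/2},\tag{6.1}
\]
with $C$ independent of $A$ and $T$. The first bound also gives $|\p Z^{\le n}v|\le C\ve$. Taking a weighted geometric mean of the two bounds for this quantity, we find
\[
|\p Z^{\le n}v|\le C\ve^{\delta/2}\big(\ve_1t^{-1+\delta/2}\big)^{1-\delta/2}\le CA^{-\delta/2}\ve_1t^{-1+\delta}.
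\]
Now fix $A$ so large that the first two inequalities in (2.10) hold with an extra factor $\frac12$. By Lemma 2.4, the same is true of the third when $\ve$ is small.

These estimates, (2.4) and Lemma 2.1 show that $u$, $\p u$ and $\p^2u$ are $O(\ve)$ on $[1,T]\times\R^3$. So $u$ extends smoothly beyond $T$, and by (2.8) so does $\psi$. By continuity, (2.10) holds for all $T$, and the solution is global.

Finally, $X$ preserves $t$ and maps $\D$ onto itself, and $\p X$ is close to the identity. Hence (1.5) follows from (6.1), (3.3) and Lemma 2.1.\done

\sect{7}{The proof of Theorem 1.2}

The initial time is again $t=0$, and the notation of \S2--\S6 is no longer in force. The lifespan is the supremum of the times up to which the solution is smooth, has compact support in $x$, and keeps (1.6) hyperbolic.

The idea is to place an outgoing pulse on a wide plateau $u=\kappa$. The term $u\Delta u$ compresses the characteristics by a power of $t$. On the plateau, the null condition fails by an amount $\kappa$, and this makes the compressed characteristics cross by a time that is only polynomial in $1/\kappa$. We use the method of characteristics for radial solutions, as in \cite{Jo,DWY2}.

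Fix $\varphi\in C_0^\infty(1,4)$ with $\varphi'(r)=1-r$ on $[2,3]$. Fix a smooth $\chi_0$ with $\chi_0=1$ on $[0,1]$ and $\chi_0=0$ on $[2,\infty)$. For $0<\kappa\le\mu$ and $R\ge16$, consider the data
\[
u_0=\kappa\chi_0(r/R)+\mu\varphi(r)/r,\qquad u_1=-\mu\varphi'(r)/r.\tag{7.1}
\]

\stm{Lemma 7.1}{There are constants $\mu_0,c_2,C>0$ with the following property. If $\mu\le\mu_0$ and the lifespan of the solution of (1.6), (7.1) exceeds $R/4$, then $\kappa\le CR^{-c_2\mu}$.}

\pf By uniqueness, $u$ is radial. Put
\[
c(u,p)=\Big(1+\frac u{1+p}\Big)^{1/2},\qquad\Pi(u,p)=\int_0^p\frac{dp'}{c(u,p')},
\]
evaluated at $p=u_t$. Let $v=u-\kappa$ and $U=rv$, so that $U_{tt}=c^2U_{rr}$. With $L_\pm=\p_t\pm c\p_r$ and $w_\pm=r\Pi\pm U_r$, a direct computation gives
\[
L_\mp w_\pm=\pm(u_t-c\Pi)+r\Pi_uL_\mp u.\tag{7.2}
\]
For small $(u,u_t)$ we have $|u_t-c\Pi|\ls u_t^2$ and $|\Pi_u|\ls|u_t|$. At $t=0$ and for $2\le r\le4$, we have $w_+=O(\mu^2)$ and $w_-=-2\mu\varphi'+O(\mu^2)$.

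Let $r(t,y)$ be the integral curve of $L_+$ that starts at $y\in[2,4]$, and let $\Sigma$ be the strip swept out by these curves for $t\le R/4$. By finite propagation speed, the outer edge of $\Sigma$ is $r=4+c(\kappa,0)t$, and $v=\p v=0$ on it. Write $s=1+t$.

{\it Step 1: bounds in $\Sigma$.} Assume, up to some time, that $|u|\le\frac1{10}$ and $|\p u|\le K\mu/s$ in $\Sigma$. The constant $K\ge1$ will be fixed below, and $K^2\mu$ is small. Then $r$ is comparable to $s$ in $\Sigma$. If $W(t)$ is the width of $\Sigma$, then $|v|\le K\mu W/s$ and $W'\ls K\mu(W+1)/s$. Hence $W\le3s^{1/4}$.

A backward integral curve of $L_-$ reaches the outer edge or $t=0$ within time $W(t)$, and $s$ changes along it by at most a bounded factor. Since $|L_-w_+|\ls K^2\mu^2/s$, we obtain $|w_+|\ls K^2\mu^2s^{-3/4}$. Therefore
\[
rL_+u=cw_++r(u_t-c\Pi)-cv=O(K\mu s^{-3/4}),
\]
and (7.2) gives $|L_+w_-|\ls K^2\mu^2s^{-7/4}$. So, along $r=r(t,y)$,
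\[
ru_t=-\mu\varphi'(y)+O(K^2\mu^2),\qquad U_r=\mu\varphi'(y)+O(K^2\mu^2).\tag{7.3}
\]
Integrating $U_r$ from the outer edge gives $|v|\ls\mu s^{-3/4}$. Since $ru_r=U_r-v$, we get $|\p u|\ls\mu/s$, with a constant independent of $K$. Fix $K$ large and then $\mu_0$ small. By continuity, all these bounds hold throughout $\Sigma$.

{\it Step 2: two characteristics.} Let $D(t)=r(t,3)-r(t,2)$, so that $0<D\le3s^{1/4}$. Let $[\,\cdot\,]$ denote the value at $r(t,3)$ minus the value at $r(t,2)$. We have $\varphi'\le-1$ on $[2,3]$, $\varphi'(2)=-1$ and $\varphi'(3)=-2$. So (7.3) gives, for some $c_1>0$,
\[
[u]\le-c_1\mu D/s+C\mu s^{-3/2},\qquad c_1\mu/s-C\mu s^{-7/4}\le[u_t]\le C\mu/s.
\]
The derivatives of $c$ are $c_u=\frac1{2c(1+p)}$ and $c_p=-\frac u{2c(1+p)^2}$, and $u=\kappa+O(\mu s^{-3/4})$ in $\Sigma$. Hence
\[
D'=[c]=a_1[u]-\big(a_2\kappa+O(\mu s^{-3/4})\big)[u_t]\qquad\text{with }a_1,a_2\in[\tfrac14,1].
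\]
With $c_2=c_1/4$, it follows that
\[
D'\le-c_2\mu(D+\kappa)/s+Cs^{-3/2}.
\]
If $c_2\mu\le\frac14$, integration shows that $s^{c_2\mu}(D+\kappa)\le C$. Take $t=R/4$ and use $D>0$.\done

Now let $\varrho$, $N_0$ and $\ve$ be as in Theorem 1.2. Fix $\mu\le\mu_0$ so small that the pulse in (7.1) satisfies (1.4) with $\ve/2$ in place of $\ve$. Take $\kappa=\kappa_0\varrho(2R)$, where $\kappa_0>0$ is small and independent of $R$. Since $\varrho$ is nonincreasing, we can arrange that $\kappa\le\mu$ and that the plateau also satisfies (1.4) with $\ve/2$.

By hypothesis, $R^{c_2\mu}\varrho(2R)$ is unbounded. So for some $R\ge16$ we have $\kappa>CR^{-c_2\mu}$, and Lemma 7.1 shows that the lifespan is at most $R/4$.\done

\end{document}
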